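\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hilb}{Hilb}
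\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Pfaffians and the Franchetta conjecture in genus 11]
{A Pfaffian proof of the generalized Franchetta conjecture in genus 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu proved that every codimension two cycle on the universal K3 surface of genus $11$ restricts on each fiber to a multiple of the Beauville--Voisin class. We give an elementary proof. We describe the blow-up of a general such surface at a general point by the Pfaffians of an explicit $9\times9$ skew-symmetric matrix. The theorem then follows from the localization sequence for Chow groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and Chow groups have integer coefficients. By a theorem of Beauville and Voisin \cite{BV}, every projective K3 surface $S$ carries a class $o_S\in\CH^2(S)$ of degree one such that
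\begin{enumerate}
\item products of two divisor classes lie in $\ZZ\, o_S$;
\item $c_2(T_S)=24\,o_S$.
\end{enumerate}

Let $g\ge3$. The moduli space $\cF_g$ of K3 surfaces with a primitive ample class of square $2g-2$ is irreducible of dimension $19$ \cite[Chapters 5 and 6]{Huy}. The polarized surfaces without nontrivial automorphisms form a smooth dense open subset $\cF_g'$, which carries a universal family $\pi:\cS_g'\to\cF_g'$. The following analogue of Franchetta's conjecture for curves is due to O'Grady \cite[Section 5]{OG}.

\begin{conjecture}[Generalized Franchetta conjecture]\label{conj}
If $a\in\CH^2(\cS_g')$, then $a|_S\in\ZZ\,o_S$ for every closed fiber $S$ of $\pi$.
\end{conjecture}

Pavic, Shen and Yin \cite{PSY} deduced the cases $g\le10$ and $g=12,13,16,18,20$ from Mukai's projective models. Fu and Laterveer \cite{FL} treated $g=14$, and Lu \cite{Lu25} treated $g=11$, where no Mukai model was available. Lu \cite{Lu26} later proved the conjecture whenever $\cS_g'$ is rationally connected. This criterion gives $g=11$ again as well as $g=22$, and it has since been applied to $g=21$ \cite{Men} and $g=15$ \cite{Qui}. Our purpose is to give an elementary proof in genus $11$.

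\begin{theorem}[Lu]\label{main}
Conjecture \ref{conj} holds when $g=11$.
\end{theorem}

Both earlier proofs go through cohomology. They combine Mukai's reconstruction of a K3 surface from a curve of genus $11$ \cite{Muk}, the unirationality of $\mathcal M_{11,1}$ \cite{Bar}, and the results of Bloch--Srinivas and Murre on cycles of codimension two \cite{BS,Mur}. In addition, \cite{Lu25} needs a study of Mukai's map along singular curves and the determination of $H^3$ and $H^4$ of $\overline{\mathcal M}_{11,1}$. The shorter argument of \cite{Lu26} needs instead the cohomological form of Conjecture \ref{conj}, which Bergeron and Li \cite{BL} proved by automorphic methods.

We use none of these results. They are replaced by explicit equations.

\begin{theorem}\label{model}
Let $\Lambda=\{w=0\}$ be a hyperplane in $\PP^5$. There are a twisted cubic $E\subset\Lambda$ and a skew-symmetric $9\times9$ matrix $\Phi$ of linear forms in the other five coordinates, everywhere of rank at most $6$, with the following properties. For a constant skew-symmetric matrix $\Om$, divide the nine $8\times8$ Pfaffians of $\Phi+w\Om$ by $w$, and let $X_\Om\subset\PP^5$ be the scheme defined by the resulting cubics.
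\begin{enumerate}
\item For general $\Om$, the scheme $X_\Om$ is the blow-up of a polarized K3 surface $(S,L)$ of genus $11$ at a point $x$. Its exceptional curve is $E$, and it is embedded by the complete linear system $|L-3E|$.
\item A general triple $(S,L,x)$ arises in this way.
\end{enumerate}
\end{theorem}

The total space of this family is the union of three strata. They are open subsets of vector bundles over $\Gr(3,9)$, over $\Lambda\setminus E$ and over $E$. Each stratum contributes one generator to $\CH^2$, and Theorem \ref{main} follows quickly. Beyond textbook algebraic geometry and the facts recalled above, we need only Roitman's theorem and the spreading out lemma. As in the earlier proofs, these two serve to pass from a general fiber to every fiber. All computations are done by hand.

The surfaces in Theorem \ref{model} are the triple projections of K3 surfaces of genus $11$. They occur in the work of Hoff and Staglian\`o on Gushel--Mukai fourfolds \cite{HS20}, where it is observed that they are cut out by nine cubics. In \cite{HS21} the same authors use those fourfolds to compute equations of a general K3 surface of genus $11$. We have not found the description in Theorem \ref{model} in the literature. Pfaffian equations in codimension three go back to Buchsbaum and Eisenbud \cite{BE}. Our matrix $\Phi$ is built from a solution of the equation for symplectic instanton monads; a different passage from instantons to spaces of skew-symmetric matrices is given in \cite{BFM}. The deduction of Theorem \ref{main} from the model follows the method of \cite{PSY}, including their use of the normal bundle sequence and of the independence of $a|_S$ from auxiliary choices. Stratifications of the total space are used for the same purpose in \cite{FLV}.

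Section \ref{sec:model} constructs the surfaces and proves Theorem \ref{model}(1). Section \ref{sec:moduli} counts their moduli and proves Theorem \ref{model}(2). Section \ref{sec:proof} contains the proof of Theorem \ref{main}.

\section{A Pfaffian model for K3 surfaces of genus 11}\label{sec:model}

Here we define $\Phi$ and determine the geometry of a general $X_\Om$. The outcome is Proposition \ref{K3}.

For a skew-symmetric matrix $A$, let $\Pf_{2r}(A)$ be the ideal generated by the Pfaffians of its principal $2r\times2r$ submatrices. This ideal is unchanged by a change of frame $A\mapsto g\T Ag$. If
\[
A=\begin{pmatrix}A_1&A_2\\-A_2\T&A_3\end{pmatrix}
\]
with $A_1$ invertible of size $2p$, then splitting off $A_1$ gives, for $r>p$,
\begin{equation}\label{schur}
\Pf_{2r}(A)=\Pf_{2r-2p}(A_3+A_2\T A_1^{-1}A_2).
\end{equation}
The matrix on the right is the \emph{Schur complement} of $A_1$.

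Use coordinates $[y_0:y_1:y_2:y_3:t:w]$ on $\PP^5$, and set $\Lambda=\{w=0\}$ and $\PP^3=\{t=w=0\}$. For $s\in\PP^1$ put
\[
e(s)=(1,s,s^2,s^3),\qquad \xi(s)=(1,s,s^2)\T,
\]
with the usual meaning at $s=\infty$. Let $E\subset\PP^3$ be the twisted cubic traced by $e(s)$. Define
\[
M=M(y)=\begin{pmatrix}
-y_1&y_0&0\\
-y_3&0&y_1\\
0&-y_2&y_1\\
0&-y_3&y_2\\
-y_2&y_1&0\\
0&-y_1&y_0
\end{pmatrix},\qquad
J=\begin{pmatrix}0&I_3\\-I_3&0\end{pmatrix},
\]
\[
\Phi=\begin{pmatrix}tJ&M\\-M\T&0\end{pmatrix},\qquad
k=\begin{pmatrix}JM\\tI_3\end{pmatrix}.
\]
The matrix $M\T$ is the classical presentation of the line bundle of degree two on $E$. We need only the following properties.

\begin{lemma}\label{matrix}
\leavevmode
\begin{enumerate}
\item $M\T JM=0$ and $\Phi k=0$.
\item $M(y)$ is injective for $y\in\PP^3\setminus E$, and $\ker M(e(s))=\CC\,\xi(s)$.
\item On $\Lambda\setminus E$ the matrices $\Phi$ and $k$ have ranks $6$ and $3$. On $E$ they have ranks $4$ and $2$.
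\item $\Pf_6(\Phi)$ defines the reduced curve $E$ in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a matrix multiplication. The six entries of $M(y)\xi$ form a basis of the span of the bilinear forms $y_i\xi_{j+1}-y_{i+1}\xi_j$, where $0\le i\le2$ and $0\le j\le1$. For nonzero $y$ and $\xi$, these forms vanish exactly when
\[
\begin{pmatrix}y_0&y_1&y_2&\xi_0&\xi_1\\y_1&y_2&y_3&\xi_1&\xi_2\end{pmatrix}
\]
has rank one. This gives (2). Part (3) follows from (1) where $t\ne0$, and from (2) where $t=0$.

By (3), the zero set of $\Pf_6(\Phi)$ is $E$. The Pfaffians with index sets $125689$ and $234678$ are $\pm ty_0^2$ and $\pm ty_3^2$. The ideal also contains the maximal minors of $M$, and those on the rows $156$, $126$, $234$, $246$ are
\[
y_0(y_0y_2-y_1^2),\quad y_0^2y_3-y_1^3,\quad y_3(y_2^2-y_1y_3),\quad y_3(y_0y_3-y_1y_2).
\]
These six cubics generate the ideal of $E$ on the charts $y_0=1$ and $y_3=1$, which cover $E$. This gives (4).
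\end{proof}

Let $\bA^{36}$ be the space of skew-symmetric $9\times9$ matrices $\Om$, and put $\Psi=\Phi+w\Om$. Since $\Phi$ has rank at most $6$, the $8\times8$ Pfaffians of $\Psi$ are divisible by $w$. Let
\[
\cX\subset\bA^{36}\times\PP^5
\]
be the scheme defined by $w^{-1}\Pf_8(\Psi)$. Its fiber over $\Om$ is $X_\Om$.

\begin{proposition}\label{smooth}
For general $\Om$, the scheme $X_\Om$ is a smooth connected surface. Its hyperplane section $w=0$ is $E+C$, where $C\subset\Lambda$ is a smooth complete intersection of three quadrics meeting $E$ transversally in four points.
\end{proposition}

\begin{proof}
We treat $\PP^5\setminus\Lambda$, $\Lambda\setminus E$ and $E$ in turn, working in the standard affine charts.

\emph{Step 1: away from $\Lambda$.} The skew-symmetric matrices of rank at most $4$ form a variety of dimension $26$. Since $26+5<36$, for general $\Om$ the matrix $\Psi$ has rank at least $6$ on the whole chart $w=1$.

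Let $Z\subset\bA^{36}$ be the locus of rank exactly $6$, and let $\cK$ be the rank three bundle of kernels on $Z$. By \eqref{schur}, $Z$ is smooth of codimension three, is locally defined by $\Pf_8$, and has normal bundle $\bigwedge^2\cK^\vee$. The Pfaffian of the induced form on $\cO^9/\cK$ trivializes $\det\cK$, so this normal bundle is isomorphic to $\cK$.

For a small enough dense open set $B\subset\bA^{36}$, the change of variables $(\Om,y,t)\mapsto(\Psi,y,t)$ therefore identifies
\[
U:=\cX\cap\bigl(B\times(\PP^5\setminus\Lambda)\bigr)
\]
with an open subset of $Z\times\bA^5$. By generic smoothness we may assume that $U\to B$ is smooth of relative dimension two. The normal bundle sequence then reads
\begin{equation}\label{normal}
0\longrightarrow T_{U/B}\longrightarrow\cO_U^5\longrightarrow\cK\longrightarrow0,
\qquad\det\cK\cong\cO_U.
\end{equation}

\emph{Step 2: along $\Lambda\setminus E$.} Choose a local frame of $\cO^9$ whose last three vectors are the columns of $k$. The leading $6\times6$ block of $\Psi$ is invertible along $w=0$, and its Schur complement is $w\,k\T\Om k$ modulo $w^2$. Thus $\cX$ is locally defined by three functions which reduce modulo $w$ to the three quadrics forming the skew-symmetric matrix $k\T\Om k$. In particular, as schemes,
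\begin{equation}\label{boundary}
\cX\cap\bigl(\bA^{36}\times(\Lambda\setminus E)\bigr)=\{k\T\Om k=0\}.
\end{equation}
Since $k$ has rank three, this is a vector bundle of rank $33$ over $\Lambda\setminus E$. By generic smoothness, for general $\Om$ the three quadrics meet transversally on $\Lambda\setminus E$. So $X_\Om$ is a smooth surface transversal to $\Lambda$ at these points.

\emph{Step 3: along $E$.} Near a point of $E$, choose a frame, independent of $\Om$, as follows. Take four vectors spanning a subspace on which $\Phi$ is nondegenerate, then three further vectors, and finally two independent columns $k_1,k_2$ of $k$. Finitely many such frames cover $E$. In such a frame the last two rows and columns of $\Phi$ vanish. Hence the Schur complement of the leading $4\times4$ block of $\Psi$ has the form
\begin{equation}\label{five}
\begin{pmatrix}\alpha&w\beta\\-w\beta\T&w\gamma J_2\end{pmatrix},
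\qquad J_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $\alpha$ has size $3\times3$, $\beta$ has size $3\times2$, and $\gamma\equiv k_1\T\Om k_2$ modulo $w$. By \eqref{schur} and Lemma \ref{matrix}(4), the four functions $\alpha_{12},\alpha_{13},\alpha_{23},w$ generate the ideal of $E$ in $\PP^5$. Their differentials are therefore independent along $E$.

At a point of $E$, the matrix $\beta$ is the corresponding block of $\Om$ plus a linear function of the other blocks. So it depends linearly and surjectively on $\Om$. The $3\times2$ matrices of rank at most one have codimension two and $E$ is a curve, so for general $\Om$ the matrix $\beta$ has rank two all along $E$. After a local change of the first three basis vectors in \eqref{five}, we may assume $\beta=\binom{I_2}{0}$. The $4\times4$ Pfaffians of \eqref{five}, divided by $w$, are then up to sign
\[
\alpha_{23},\quad\alpha_{13},\quad\gamma\alpha_{12}-w,\quad\gamma\alpha_{13},\quad\gamma\alpha_{23}.
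\]
Thus $X_\Om$ is locally the smooth surface
\begin{equation}\label{local}
\alpha_{13}=\alpha_{23}=0,\qquad w=\gamma\alpha_{12},
\end{equation}
and $E$ is the divisor $\alpha_{12}=0$ on it.

\emph{Step 4: the hyperplane section.} On $E\cong\PP^1$, the kernel of $k:\cO_{\PP^1}(-3)^3\to\cO_{\PP^1}^9$ is spanned by $\xi(s)$, so it is $\cO_{\PP^1}(-5)$. The image is a subbundle $\cV$ of rank two and degree $-4$. The function $\gamma|_E$ is a local expression for the section $\Om|_\cV$ of $\bigwedge^2\cV^\vee\cong\cO_{\PP^1}(4)$. As $\Om$ varies these sections have no common zero, so a general one has four simple zeros. By \eqref{local} and Step 2, the divisor of $w$ on $X_\Om$ is $E+C$, where $C$ is smooth and meets $E$ transversally in those four points.

The scheme $\{k\T\Om k=0\}\subset\Lambda$ agrees with $C$ away from $E$ and meets $E$ in the same four points. It is therefore a complete intersection curve. Such a curve has no embedded or isolated points, so it equals $C$. Complete intersection curves are connected, hence so is $E+C$. Every component of $X_\Om$ meets $\Lambda$, so $X_\Om$ is connected.
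\end{proof}

We write $H$ for the hyperplane class.

\begin{proposition}\label{K3}
For general $\Om$, there are a polarized K3 surface $(S,L)$ of genus $11$ and a blow-up $\ep:X_\Om\to S$ of a point $x$, with exceptional curve $E$, such that $H=\ep^*L-3E$. The embedding $X_\Om\subset\PP^5$ is given by the complete linear system $|H|$.
\end{proposition}

\begin{proof}
Put $X=X_\Om$. The curve $C$ has degree $8$ and genus $5$. From $H=E+C$ and $E\cdot C=4$ we get $E^2=-1$ and $C^2=4$. Adjunction gives $K_X\cdot E=-1$ and $K_X\cdot C=4$. By \eqref{normal}, the class $K_X$ is trivial away from $E\cup C$, so it is a combination of $E$ and $C$. The intersection numbers force $K_X=E$. Contracting $E$ yields a smooth projective surface $S$ with trivial canonical bundle.

Now $H=K_X+C$, and $C$ is nef and big. Kawamata--Viehweg vanishing and Riemann--Roch give
\[
h^0(X,H)=\chi(\cO_S)+\tfrac12H\cdot C=6-h^1(\cO_S).
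\]
Since $C$ spans $\Lambda$, the surface $X$ spans $\PP^5$. Hence $h^0(X,H)=6$ and $h^1(\cO_S)=0$, so $S$ is a K3 surface.

The class $H+3E$ has degree zero on $E$, so it equals $\ep^*L$ for some $L$. It has positive degree on every other irreducible curve, and $L^2=11+18-9=20$. Thus $L$ is ample. It is primitive, because $L=2L'$ would give the odd square $L'^2=5$.
\end{proof}

\section{The number of moduli of the Pfaffian surfaces}\label{sec:moduli}

We now prove Theorem \ref{model}(2), in the form of Proposition \ref{dominant}. The proof is the dimension count $36-15=21$, and the point to check is that all $36$ parameters move the surface in $\PP^5$.

Shrink $B$ so that Propositions \ref{smooth} and \ref{K3} hold for all $\Om\in B$ and the restricted family $\cX_B\to B$ is smooth. We will use twice that a $3\times3$ matrix having infinitely many of the $\xi(s)$ as eigenvectors is scalar. Indeed, one eigenspace contains three of them, and any three are independent.

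\begin{lemma}\label{unique}
If $A$ is a constant $6\times6$ matrix with $M\T AM=0$, then $A\in\CC J$.
\end{lemma}

\begin{proof}
On $\PP^3\setminus E$, the columns of $JM$ form a basis of $\ker M\T$ by Lemma \ref{matrix}. Hence $AM=JM\varphi$ for a $3\times3$ matrix $\varphi$ of regular functions on $\PP^3\setminus E$. Such functions are constant, so the identity holds for all $y$. At $y=e(s)$ it shows that $\varphi$ preserves $\ker M(e(s))=\CC\,\xi(s)$. Thus $\varphi$ is a scalar $v$, and $(A-vJ)M=0$. The six rows of $M$ are linearly independent over $\CC$, so $A=vJ$.
\end{proof}

\begin{lemma}\label{hilb}
The morphism $h:B\to\Hilb(\PP^5)$, $\Om\mapsto[X_\Om]$, has injective differential at a general point.
\end{lemma}

\begin{proof}
Write $\Om$ and a tangent vector $\Om'$ in blocks of sizes $6$ and $3$:
\[
\Om=\begin{pmatrix}P&N\\-N\T&R\end{pmatrix},\qquad
\Om'=\begin{pmatrix}P'&N'\\-(N')\T&R'\end{pmatrix}.
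\]
Put $Q=Q_t=(tJ+P)^{-1}$. For general $P$ the following hold.
\begin{enumerate}
\item[(a)] For general $t$, the matrix $M\T Q_tM$ vanishes at only finitely many points of $\PP^3$.
\item[(b)] The matrices $J$, $P$, $PJP$ are linearly independent.
\item[(c)] For general $s$, the planes $Q_t(\im M(e(s)))$ span $\CC^6$ as $t$ varies.
\end{enumerate}
By openness it is enough to find one instance of each. For (a), take $t=0$, so that $Q=P^{-1}$ is a general skew-symmetric matrix. The equation $M(y)\T QM(y)=0$ imposes three linear conditions on $Q$ if $y\notin E$, and one if $y\in E$. A dimension count gives (a). For (b) and (c), take $s=0$ and
\[
P=\begin{pmatrix}0&\sigma\\-\sigma\T&0\end{pmatrix},
\qquad\text{so that}\qquad
Q_t=\begin{pmatrix}0&-(t+\sigma\T)^{-1}\\(t+\sigma)^{-1}&0\end{pmatrix},
\]
where $\sigma$ is the permutation matrix of a $3$-cycle. The upper right blocks of $J,P,PJP$ are $I_3,\sigma,-\sigma^2$, which gives (b). The plane $\im M(e(0))$ is spanned by the first and sixth coordinate vectors. So (c) follows from the identity $(t+\sigma)^{-1}=(t^2-t\sigma+\sigma^2)/(t^3+1)$ and its transpose.

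By \eqref{schur}, on the open set where $w=1$ and $tJ+P$ is invertible, $X_\Om$ is defined by the three entries of the skew-symmetric matrix
\[
G=R+(M+N)\T Q(M+N).
\]
Its derivative in the direction $\Om'$ is
\[
G'=R'+(N')\T Q(M+N)+(M+N)\T QN'-(M+N)\T QP'Q(M+N).
\]
Suppose $dh(\Om')=0$. Then the entries of $G'$ lie in the ideal generated by those of $G$.

Fix a general $t$, and regard the entries as polynomials in $y$ of degree at most two. By (a), the homogenized entries of $G$, followed by the homogenizing variable, form a regular sequence. Hence every element of degree at most two in the ideal of $G$ is a constant linear combination of its entries. Identify skew-symmetric $3\times3$ matrices with vectors in the usual way, so that a nonzero matrix corresponds to a generator of its kernel. We then have $G'=\rho\,G$ for a $3\times3$ matrix $\rho$ depending only on $t$.

The quadratic parts of $G$ and $G'$ are $M\T QM$ and $-M\T QP'QM$. At $y=e(s)$ both kill $\xi(s)$, so as vectors both are multiples of $\xi(s)$. By (a), the first is nonzero for general $s$. Thus a general $\xi(s)$ is an eigenvector of $\rho$, and $\rho$ is a scalar $u=u(t)$.

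It follows that $M\T(QP'Q+uQ)M=0$. By Lemma \ref{unique}, $QP'Q+uQ=vJ$ for a scalar $v=v(t)$. Multiplying on both sides by $tJ+P$ and using $J^2=-I_6$, we obtain
\[
P'=v\,PJP-(u+2tv)P-(tu+t^2v)J.
\]
The left side does not depend on $t$. By (b), neither do $v$, $b:=u+2tv$ and $tu+t^2v=bt-vt^2$. This forces $b=v=0$. Hence $u=0$ and $P'=0$.

Now $G'=0$ identically in $y$. Its linear part gives $(N')\T QM+M\T QN'=0$. Evaluating at $y=e(s)$ and applying the result to $\xi(s)$, we find
\[
M(e(s))\T Q_tN'\xi(s)=0.
\]
So $N'\xi(s)$ is orthogonal, for the standard bilinear form, to all the planes in (c). It therefore vanishes for general $s$, which gives $N'=0$. Finally $R'=G'=0$.
\end{proof}

Contract $E$ on the generic fiber of $\cX_B\to B$ and spread out. After shrinking $B$, we obtain a family $\cS_B\to B$ of polarized K3 surfaces with a section, and a morphism $\cX_B\to\cS_B$ which is the blow-up $\ep$ on each fiber. Let $\cS_{11}$ be the coarse moduli space of triples $(S,L,x)$ of genus $11$. It is irreducible of dimension $21$ and contains $\cS_{11}'$ as a dense open subset.

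\begin{proposition}\label{dominant}
The classifying morphism $\nu:B\to\cS_{11}$ is dominant.
\end{proposition}

\begin{proof}
By Lemma \ref{hilb} we may assume that $h$ has finite fibers. Let $\Gamma\subset\PGL_6$ be the stabilizer of $E$. It is an extension of $\PGL_2$ by the $12$-dimensional group fixing $\PP^3$ pointwise, so $\dim\Gamma=15$.

If $\nu(\Om_1)=\nu(\Om_2)$, there is an isomorphism $X_{\Om_1}\cong X_{\Om_2}$ preserving $E$ and $H$. Both surfaces are embedded by the complete system $|H|$, so this isomorphism is induced by an element of $\Gamma$. Hence $h$ maps each fiber of $\nu$ into a single $\Gamma$-orbit. The fibers of $\nu$ thus have dimension at most $15$, and its image has dimension at least $36-15=21$.
\end{proof}

\section{Proof of O'Grady's conjecture in genus 11}\label{sec:proof}

It remains to find generators for the second Chow group of our family and to deduce Theorem \ref{main}. By Proposition \ref{dominant}, we may shrink $B$ so that $\nu(B)\subset\cS_{11}'$. Then $\cS_B$ is a pullback of the universal family, and we get a morphism $f:\cX_B\to\cS_{11}'$ which restricts to $\ep$ on each $X_\Om$.

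\begin{proposition}\label{chow}
The group $\CH^2(\cX_B)$ is generated by
\[
c_2(T_{\cX_B/B}),\qquad H^2,\qquad[B\times\{e(0)\}].
\]
\end{proposition}

\begin{proof}
Write $\cX_B=U\sqcup\cC\sqcup(B\times E)$, where $\cC$ is the part lying over $\Lambda\setminus E$. Recall that pullback from a variety to an open subset of a vector bundle over it is surjective on Chow groups.

The stratum $U$ is open in $Z\times\bA^5$. The variety $Z$ is open in the vector bundle over $\Gr(3,9)$ whose fiber at $V$ consists of the skew forms on $\CC^9/V$. So $\CH^2(U)$ is generated by $c_1(\cK)^2$ and $c_2(\cK)$. By \eqref{normal}, these classes equal $0$ and $-c_2(T_{U/B})$.

By \eqref{boundary}, the stratum $\cC$ is open in a vector bundle over $\Lambda\setminus E$, so $H$ generates $\CH^1(\cC)$. Since $\cC$ is the divisor of $w$ on $U\cup\cC$, this generator pushes forward to $H^2$.

Finally, $B$ is open in an affine space and $E\cong\PP^1$, so $[B\times\{e(0)\}]$ generates $\CH^1(B\times E)$. Two applications of the localization sequence finish the proof.
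\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in\CH^2(\cS_{11}')$, and write $f^*a$ as an integer combination of the three classes in Proposition \ref{chow}. Let $\Om\in B$ and $\nu(\Om)=(S,L,x)$. If we restrict these classes to $X_\Om$ and push them forward to $S$, we obtain
\[
24\,o_S+[x],\qquad20\,o_S-9[x],\qquad[x].
\]
Indeed, the first two agree with $c_2(T_S)=24\,o_S$ and $L^2=20\,o_S$ away from $x$, and their degrees are $25$ and $11$. Since $\ep_*\ep^*$ is the identity, there are integers $m,n$, independent of $\Om$, such that
\begin{equation}\label{almost}
a|_S=m\,o_S+n[x]\qquad\text{for all }(S,L,x)\in\nu(B).
\end{equation}

By Proposition \ref{dominant}, the set $\nu(B)$ contains a dense open subset $W$ of $\cS_{11}'$. Let $S$ be a fiber of $\pi$ which meets $W$. Any zero-cycle on $S$ can be moved into the dense open set $S\cap W$. So we can write $o_S=\sum r_i[x_i]$ with $x_i\in S\cap W$, $r_i\in\ZZ$ and $\sum r_i=1$. Applying \eqref{almost} to each $x_i$ gives
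\[
a|_S=\sum r_i\bigl(m\,o_S+n[x_i]\bigr)=(m+n)\,o_S.
\]

The class $24a-(m+n)c_2(T_\pi)$ thus vanishes on the fibers over the dense open set $\pi(W)$. By the spreading out lemma \cite[Section 1.1.2 and Lemma 3.2]{Voi}, the locus over which a cycle on a smooth projective family restricts to zero is a countable union of closed subsets of the base. Here that locus must be all of $\cF_{11}'$. Hence $24\bigl(a|_S-(m+n)o_S\bigr)=0$ for every closed fiber $S$. The group $\CH^2(S)$ is torsion free by Roitman's theorem \cite{Roi}, so $a|_S=(m+n)\,o_S$.
\end{proof}

\end{document}
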